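\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of spectral quantization]{A short proof of spectral quantization for ancient asymptotically cylindrical flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the spectral quantization theorem of Du and Zhu. If an ancient integral Brakke flow in $\R^{n+1}$ has a cylinder $\R^k\times S^{n-k}$ as one of its tangent flows at $-\infty$, then its profile function satisfies $|\tau|u\to y^\top Qy-2\tr Q$, where $Q$ is a constant symmetric matrix with eigenvalues in $\{0,-\sqrt{2(n-k)}/4\}$. From the theory of mean curvature flow we use only the monotonicity formula and Brakke's compactness and regularity theorems. The uniqueness of the tangent flow is part of the conclusion.
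\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of hypersurfaces $M_t\subset\R^{n+1}$ is a mean curvature flow if its normal velocity equals its mean curvature vector. Blowing up at a singularity produces ancient solutions. Near a cylindrical singularity, the relevant ones look like a shrinking cylinder $\R^k\times S^{n-k}$ in the distant past. Their classification begins with the question of how that cylinder is approached.

For $k=1$ this was studied by Angenent--Daskalopoulos--Sesum \cite{ADS}, Brendle--Choi \cite{BC} and Choi--Haslhofer--Hershkovits--White \cite{CHHW}, and for noncollapsed flows in $\R^4$ by Du--Haslhofer \cite{DH}. The general answer is the spectral quantization theorem of Du--Zhu \cite[Thm 1.2]{DZ}. Their proof rests on
\begin{itemize}
\item the uniqueness theorem and \L ojasiewicz inequality of Colding--Minicozzi \cite{CM},
\item two families of shrinker barriers and an inverse Poincar\'e inequality,
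\item a symmetry improvement theorem,
\item the Merle--Zaag alternative \cite{MZ} and the matrix analysis of Filippas--Liu \cite{FL}.
\end{itemize}
A second proof, independent of \cite{CM}, is contained in the work of Bamler--Lai \cite{BL1}. They prove pseudolocality for a flow modified by time-dependent rigid motions. From it they derive their PDE--ODI principle, a system of differential inequalities on balls of carefully adapted radius, which they analyze after a gauge construction. This yields expansions to every order, and underlies their classification \cite{BL2}. The shorter route of Choi--Haslhofer \cite{CH} to two cases of that classification takes the Du--Zhu theorem as an input. Forward in time, the corresponding normal form is due to Sun--Xue \cite{SX}; see also Sz\'ekelyhidi \cite{Sze}.

In this paper we prove the theorem without any of the ingredients in the list above, and without pseudolocality, a modified flow or a continuity argument for the graphical radius. We do not address the higher order expansions of \cite{BL1} or the other results of \cite{DZ}.

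\subsection{Main result}
Fix $1\le k\le n-1$ and put $m=n-k$. We write points of $\R^{n+1}$ as $x=(y,z)\in\R^k\times\R^{m+1}$, set $\omega=z/|z|\in S^m$, and let
\[
\Gamma=\R^k\times S^m(\sqrt{2m}).
\]
Let $\mathcal M=\{\mu_t\}$ be an ancient $n$-dimensional integral Brakke flow in $\R^{n+1}$ \cite{Bra,Ilm}, and let $M_t$ be the time slices of its space-time support. The renormalized flow is $\bar M_\tau=e^{\tau/2}M_{-e^{-\tau}}$, and $\bar\mu_\tau$ denotes the correspondingly rescaled measure.

\begin{definition}\label{def_cyl}
The flow $\mathcal M$ is \emph{asymptotically cylindrical} if, in suitable coordinates and for some sequence $\lambda_a\to0$, its images under $(x,t)\mapsto(\lambda_ax,\lambda_a^2t)$ converge as Brakke flows to $\{\sqrt{-t}\,\Gamma\}_{t<0}$ with multiplicity one.
\end{definition}

\begin{theorem}[spectral quantization theorem]\label{thm_main}
Let $\mathcal M$ be an ancient asymptotically cylindrical flow. There are $\gamma>0$ and $N<\infty$ such that for $\tau\ll0$ the renormalized flow is, in the region $\{|y|,|z|<|\tau|^\gamma\}$, a smooth multiplicity-one graph $|z|=\sqrt{2m}+u(y,\omega,\tau)$ with
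\begin{equation}\label{main_bound}
|\nabla^pu|\le C_p(1+|y|)^N|\tau|^{-1}\qquad(p\ge0).
\end{equation}
Moreover, there is a constant symmetric $k\times k$ matrix $Q$, each of whose eigenvalues equals $0$ or $-\frac{\sqrt{2(n-k)}}4$, such that
\begin{equation}\label{main_limit}
\lim_{\tau\to-\infty}\big\|\,|\tau|u(y,\omega,\tau)-y^\top Qy+2\tr Q\,\big\|_{C^p(B_R)}=0
\end{equation}
for every $R<\infty$ and every integer $p\ge0$.
\end{theorem}

No convexity, noncollapsing, unit-regularity or entropy bound is assumed. By \eqref{main_bound} and dominated convergence, \eqref{main_limit} also holds in the Gaussian $L^2$ norm after truncation at radius $|\tau|^\gamma$, which is the other form of the theorem given in \cite{DZ}.

\subsection{Organization of the paper}
In Section \ref{sec_analysis}, we measure the distance to a cylinder by the polynomial $|z|^2-2m$. Its absolute value is comparable to a sum of two subsolutions of the heat equation defined on all of space. The monotonicity formula then bounds it pointwise, with polynomial growth, by its $L^2$ norm at an earlier time. At each integer time $j$ we pick a best-fitting cylinder, and we replace the resulting $L^2$ distances by a slowly varying majorant $\delta_j$. This gives at once a graph over a ball whose radius is a negative power of $\delta_j$, for a time interval of length comparable to $\log(1/\delta_j)$.

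In Section \ref{sec_proof}, we apply Duhamel's formula on that interval. The stable and unstable modes are both $O(\delta_j^2)$, so no alternative between dominant modes arises. The rotational modes are negligible because the cylinder fits best. What remains is a matrix $A_j$ with
\[
A_{j+1}=A_j-A_j^2+O(\delta_j^3),
\]
and two telescoping sums show that $jA_j$ converges to a projection.

Several of these ideas have precedents. A globally defined $L^2$ distance to the cylinder whose growth is controlled along weak flows was introduced by Sun--Wang--Xue \cite{SWX}, and related distances appear in Ghosh's proof of uniqueness of cylindrical tangent flows \cite{Gho}. Pointwise bounds from the monotonicity formula at varying centers are in Lotay--Schulze--Sz\'ekelyhidi \cite{LSS}. Closest to our Lemma \ref{lem_mean} is \cite[Sec 2]{Sze}, where polynomial bounds for a truncated graph function are obtained by going back a logarithmic amount of time; that argument also uses a log-Sobolev inequality, pseudolocality and \cite{CM}. The majorant $\delta_j$ is a frequency envelope in the sense of Tao \cite{Tao}. The matrix Riccati equation, and the use of its trace and eigenvalues, are familiar from \cite{FL,DH,DZ}. That this equation can replace the \L ojasiewicz inequality and the rigidity theorem of \cite{CIM} was shown in \cite{BL1}. Our contribution is the short route to the equation, through Propositions \ref{prop_poly} and \ref{prop_rec}, and its elementary analysis.

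\section{Cylindrical analysis}\label{sec_analysis}

\subsection{Basic setup}
Constants $c,C>0$ may depend on $\mathcal M$, but not on the point or the time. Matrices carry the Hilbert--Schmidt norm. Let
\[
\Phi_{x_0,t_0}(x,t)=(4\pi(t_0-t))^{-n/2}e^{-\frac{|x-x_0|^2}{4(t_0-t)}},\qquad \Lambda=\int_\Gamma\Phi_{0,0}(\cdot,-1).
\]
By Stone's computation \cite{Sto}, $\Lambda<2$. We write
\[
\langle f\rangle_\tau=\Lambda^{-1}\int f\,\Phi_{0,0}(\cdot,-1)\,d\bar\mu_\tau,\qquad \|f\|_\tau=\langle f^2\rangle_\tau^{1/2}.
\]
We use three standard facts about Brakke flows.

\smallskip
\noindent\textbf{(M) Monotonicity} \cite{Hui,Eck,Whi}. Call a $C^2$ function $f(x,t)$ a \emph{subsolution} if $\partial_tf-\Delta f+D^2f(\nu,\nu)\le0$ for all unit vectors $\nu$. If $f\ge0$ is a subsolution with compact support in space, then $\int f\Phi_{x_0,t_0}\,d\mu_t$ is nonincreasing for $t<t_0$. It is at least $f(x_0,t_0)$ if $x_0\in M_{t_0}$. When the area ratios are bounded, compact support can be replaced by polynomial growth of $f$ and its derivatives.

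Apply this to $\big(1-\ell^{-2}\lambda_a^2(|x-x_0|^2+2n(t-t_0))\big)_+^3$ between the times $-\lambda_a^{-2}$ and $t$. Letting first $a\to\infty$ and then $\ell\to\infty$, we get the entropy bound
\begin{equation}\label{entropy}
\int\Phi_{x_0,t_0}\,d\mu_t\le\Lambda\qquad\text{for all $x_0$ and all }t<t_0 .
\end{equation}
Hence the area ratios are bounded, $\langle e^{|x|}\rangle_\tau\le C$, and $\langle1\rangle_\tau\to1$ as $\tau\to-\infty$. A parabolic rescaling only translates $\tau$, so we may assume that the flow exists and $\langle1\rangle_\tau\ge\frac12$ for all $\tau\le1$. We can then fix $\rho_0\ge10n$ such that $\bar M_\tau$ meets $B_{\rho_0/4}$ for all $\tau\le1$.

\smallskip
\noindent\textbf{(T) Tangent flows} \cite{Ilm,Whi}. Every sequence $\tau_a\to-\infty$ has a subsequence along which $\bar\mu_{\tau_a+s}$ converges, for every $s\in\R$, to a limit that does not depend on $s$. The limit is an integral varifold, stationary for the Gaussian area. By \eqref{entropy}, Gaussian integrals of polynomials converge as well.

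\smallskip
\noindent\textbf{(R) Local regularity} \cite{Bra,ST}. The following holds for all small $\eta>0$. Consider an integral Brakke flow satisfying \eqref{entropy} whose support contains $(0,0)$ and meets $B_4\times[-2,0]$ only in the slab $\{|x_{n+1}|\le\eta\}$. Write $x=(x',x_{n+1})$. Then for $-\frac14\le t<0$ the flow in $B_4\cap\{|x'|<\frac12\}$ is a smooth multiplicity-one graph over $\{|x'|<\frac12\}$, with space-time $C^p$ norms at most $C_p\eta$.

This is the end-time regularity theorem of Stuvard--Tonegawa \cite[Thms 1.1 and 2.3]{ST}, which applies to integral flows. There it is also assumed that the mass over $\{|x'|<1\}$ at time $-\frac45$ is at most $\frac54$ times the area of the unit disk. For small $\eta$ this follows from \eqref{entropy}. Indeed, a limit of such flows as $\eta\to0$ is supported, within $B_4$, in a plane. For almost every $t$ it has constant integer multiplicity by the constancy theorem \cite[\S41]{Sim}, and this multiplicity is at most $1$ since $\Lambda<2$. By Brakke's inequality the mass at the remaining times is no larger.

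\subsection{The distance to a cylinder}
The letter $\Pi$ always denotes an orthogonal projection of $\R^{n+1}$ of rank $m+1$, and $\Pi_*$ is the one with $\Pi_*(y,z)=(0,z)$. When $\Pi$ is given, we write $z=\Pi x$, $y=x-z$, $r=|z|$, $\omega=z/r$, and $\nu_y=\nu-\Pi\nu$ for a vector $\nu$. The polynomial
\[
v_\Pi(x)=|\Pi x|^2-2m
\]
vanishes exactly on a rotated copy $\Gamma_\Pi$ of $\Gamma$.

\begin{lemma}[mean value estimate]\label{lem_mean}
Let $K=2e^{2m}$. For all $\Pi$, $\tau\le0$ and $T\ge0$ we have
\begin{equation}\label{L2growth}
\|v_\Pi\|_\tau\le Ce^{KT}\|v_\Pi\|_{\tau-T}.
\end{equation}
If moreover $T\ge1$, $x\in\bar M_\tau$ and $|x|^2\le e^T$, then
\begin{equation}\label{meanvalue}
|v_\Pi(x)|\le Ce^{KT}\|v_\Pi\|_{\tau-T}.
\end{equation}
\end{lemma}

\begin{proof}
Write $v=v_\Pi$. For a unit vector $\nu$ let $\Box f=\frac12x\cdot Df-\Delta f+D^2f(\nu,\nu)$. Then
\[
\Box v=v-2|\nu_y|^2,\qquad |Dv|^2-(Dv\cdot\nu)^2\ge4r^2|\nu_y|^2 .
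\]
Where $v<0$ we have $2-4r^2\le|v|\le2m$, and hence
\[
\Box(e^{-v}-1)\le e^{-v}\big(|v|+(2-4r^2)|\nu_y|^2\big)\le2e^{2m}|v|\le K(e^{-v}-1).
\]
So each of the functions $f=v$ and $f=e^{-v}-1$ satisfies $\Box f\le Kf$ on $\{f>0\}$. Since
\[
|v|\le v_++(e^{-v}-1)_+\le C|v|,
\]
it suffices to prove the estimates with $f_+$ in place of $v$.

The function $\tilde f(x,t)=(-t)^Kf(x/\sqrt{-t})$ is a subsolution wherever it is positive. Thus $\psi(\tilde f)$ is a nonnegative subsolution for every smooth convex $\psi$ that vanishes on $(-\infty,0]$. By approximation, (M) applies to $\tilde f_+$ and to $\tilde f_+^2$. Applying it to $\tilde f_+^2$ with center $(0,0)$ gives \eqref{L2growth}.

For \eqref{meanvalue}, rescale so that $\tau-T$ corresponds to $t=-1$. Then $(x,\tau)$ corresponds to the point $(x_0,t_0)=(e^{-T/2}x,-e^{-T})$ of the support. As $|x_0|\le1$ and $1-e^{-1}\le t_0+1\le1$, we have
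\[
\Phi_{x_0,t_0}(\xi,-1)\le Ce^{-|\xi-x_0|^2/4}\le Ce^{|\xi|/2}\,\Phi_{0,0}(\xi,-1).
\]
So (M) with center $(x_0,t_0)$ and the Cauchy--Schwarz inequality give
\[
e^{-KT}f_+(x)\le C\big\langle f_+\,e^{|\cdot|/2}\big\rangle_{\tau-T}\le C\|f_+\|_{\tau-T}.\qedhere
\]
\end{proof}

We describe graphs over $\Gamma_\Pi$ in the form $r^2=2m+v(y,\omega,\tau)$, so that $v$ is simply the restriction of $v_\Pi$ to the graph. Subscripts $\omega$ denote derivatives on the unit sphere. Let
\begin{equation}\label{LN}
\cL v=\Delta_yv-\tfrac12y\cdot\nabla_yv+\frac{\Delta_\omega v}{2m}+v,\qquad
\cN(v)=-\frac{|\nabla_yv|^2}{4m}-\frac{\Delta_\omega(v^2)}{8m^2}.
\end{equation}

\begin{lemma}[evolution expansion]\label{lem_evol}
Where the renormalized flow is a smooth graph and $|v|+|\nabla v|+|\nabla^2v|$ is small, we have
\[
|\partial_\tau v-\cL v-\cN(v)|\le C\big(|v|+|\nabla v|+|\nabla^2v|\big)^3 .
\]
\end{lemma}

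\begin{proof}
Let $w(y,\omega,t)=-t\,v(y/\sqrt{-t},\omega,-\log(-t))$, regarded as a function of $(y,z,t)$ that is constant along rays in $z$. The unrescaled flow is the zero set of $\Psi=|z|^2+2mt-w$. The level set equation $\partial_t\Psi=\Delta\Psi-D^2\Psi(\nu,\nu)$ reads
\begin{equation}\label{w_eq}
\partial_tw=\Delta_yw+r^{-2}\Delta_\omega w-D^2w(\nu,\nu)-2|\nu_y|^2,\qquad \nu=\frac{2z-Dw}{\sqrt{4r^2+|Dw|^2}}.
\end{equation}
By scaling we may compute at $t=-1$, where $w=v$ and $\partial_\tau v=\partial_tw+v-\frac12y\cdot\nabla_yv$. Differentiating $z\cdot Dw=0$ gives $D^2w(z,z)=0$ and $D^2w(z,Dw)=-r^{-2}|\nabla_\omega w|^2$. So, up to cubic terms,
\[
r^{-2}\Delta_\omega w=\frac{\Delta_\omega v}{2m}-\frac{v\Delta_\omega v}{4m^2},\qquad
D^2w(\nu,\nu)=\frac{|\nabla_\omega v|^2}{4m^2},\qquad
2|\nu_y|^2=\frac{|\nabla_yv|^2}{4m}.
\]
Inserting these in \eqref{w_eq} proves the lemma.
\end{proof}

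\begin{lemma}[graphicality]\label{lem_graph}
There is $\eta_0>0$ with the following property. Let $\tau\le-1$ and $\rho\ge\rho_0$, and suppose that $|v_\Pi|\le\eta_0$ on $\bar M_\sigma\cap B_{4\rho}$ whenever $|\sigma-\tau|\le1$. Then at times near $\tau$ the renormalized flow in $\{|y|,|z|<\rho\}$ is a smooth multiplicity-one graph $r^2=2m+v$ over $\{|y|<\rho\}\times S^m$, and
\[
|\nabla^pv(y,\omega,\tau)|\le C_p\sup\big\{|v_\Pi(x)|:\ x\in\bar M_\sigma,\ |x|\le|y|+\rho_0,\ |\sigma-\tau|\le1\big\}.
\]
\end{lemma}

\begin{proof}
Rescale so that $\tau$ corresponds to $t=-1$. For $-2\le t\le-\frac12$, the set $M_t\cap B_{2\rho}$ lies within distance $C\eta_0$ of $\sqrt{-t}\,\Gamma_\Pi$. Fix a small scale $s>0$ and take $\eta_0=s^2$. At scale $s$ the support then lies in a slab of relative width $O(s)$. So (R) applies at that scale around each point of $M_{t_1}\cap\{|y|\le\rho+1,\ |z|\le\rho\}$, for each $t_1\in[-\frac32,-\frac12]$. Near such a point, and for times just before $t_1$, the flow is therefore a single smooth graph over the cylinder with uniform bounds.

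This graph extends continuously to time $t_1$, and the support is closed. Hence the set of $(y,\omega)$ above which there is such a point is open and closed in $\{|y|\le\rho+1\}\times S^m$. It is nonempty by the choice of $\rho_0$, so it is everything. Thus the flow is a graph over this whole domain for $-\frac32\le t<-\frac12$, with uniform bounds on all derivatives.

Since $\nu_y$ is a multiple of $\nabla_yw$ and the slope is bounded, \eqref{w_eq} can now be read as a linear, uniformly parabolic equation for $w$ with no source term. Its coefficients have bounded derivatives of all orders. The interior Schauder estimates on $B_1(y)\times S^m\times[-\frac32,-1]$ give the asserted bound.
\end{proof}

\subsection{Best-fitting cylinders}
From now on $i$ and $j$ denote nonpositive integers, and $\eps=\frac1{4n}$. For each $j$ choose a projection $\Pi_j$ that minimizes $\|v_\Pi\|_j$, and define
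\begin{equation}\label{delta}
d_j=\|v_{\Pi_j}\|_j,\qquad \delta_j=\max\Big\{e^{\eps j},\ \sup_{i\le0}e^{-\eps|i-j|}d_i\Big\}.
\end{equation}
The $d_j$ are bounded by \eqref{entropy}, and
\begin{equation}\label{slow}
d_j\le\delta_j,\qquad e^{\eps j}\le\delta_j,\qquad \delta_i\le e^{\eps|i-j|}\delta_j .
\end{equation}
In particular $\delta_j$ can be small only if $j$ is very negative. For a symmetric matrix $W$ we write $x^\top Wx$ for its quadratic form, so that $v_{\Pi'}=v_\Pi+x^\top(\Pi'-\Pi)x$.

\begin{lemma}[nondegeneracy]\label{lem_nondeg}
If $\delta_j$ is small enough, then $\|x^\top Wx\|_j\ge c|W|$ for every symmetric matrix $W$.
\end{lemma}

\begin{proof}
Otherwise (T) gives a stationary varifold of Gaussian area $\Lambda$ whose support lies both in some $\Gamma_\Pi$ and in the zero set of a nonzero quadratic form. By the constancy theorem the support is all of $\Gamma_\Pi$. The form then vanishes on the cone over $\Gamma_\Pi$, which is an open set. This is impossible.
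\end{proof}

The next proposition compares the entire flow with a single cylinder. It holds before any decay of $\delta_j$ is known.

\begin{proposition}[polynomial bound]\label{prop_poly}
Let $N=2K+2$. For all $j\le0$, $\tau\le0$ and $x\in\bar M_\tau$ we have
\[
|v_{\Pi_j}(x)|\le C(1+|x|)^Ne^{\eps|\tau-j|}\delta_j .
\]
\end{proposition}

\begin{proof}
If $\delta_{i+1}$ is small, then Lemma \ref{lem_nondeg}, the minimality of $\Pi_{i+1}$ and \eqref{L2growth} give
\[
c|\Pi_{i+1}-\Pi_i|\le\|v_{\Pi_{i+1}}-v_{\Pi_i}\|_{i+1}\le2\|v_{\Pi_i}\|_{i+1}\le C\delta_i .
\]
If $\delta_{i+1}$ is not small, the bound $|\Pi_{i+1}-\Pi_i|\le C\delta_i$ is trivial. Summing with the help of \eqref{slow}, we get $|\Pi_i-\Pi_j|\le Ce^{\eps|i-j|}\delta_j$ for all $i,j$.

Now choose the integer $i$ so that $T=\tau-i$ satisfies $1\le T-2\log(1+|x|)<2$. By \eqref{meanvalue},
\[
|v_{\Pi_j}(x)|\le|v_{\Pi_i}(x)|+|\Pi_i-\Pi_j||x|^2\le C\big(e^{KT}+|x|^2\big)e^{\eps|i-j|}\delta_j .
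\]
Since $|i-j|\le|\tau-j|+T$ and $e^T\le C(1+|x|)^2$, the assertion follows.
\end{proof}

\section{Proof of the spectral quantization theorem}\label{sec_proof}

\subsection{Derivation of the spectral recursion}
Let $\cH$ be the $L^2$ space of $\R^k\times S^m$ with respect to the probability measure proportional to $e^{-|y|^2/4}dy\,d\omega$. The operator $\cL$ is self-adjoint on $\cH$. A Hermite polynomial of degree $b$ times a spherical harmonic of degree $l$ has eigenvalue $1-\frac b2-\frac{l(l+m-1)}{2m}$. So $\ker\cL$ is spanned by the entries of $y\otimes y-2I$ and of $y\otimes\omega$, and all other eigenvalues have absolute value at least $\frac1n$. Let $P_+$, $P_0$, $P_-$ be the projections to the positive, zero and negative eigenspaces.

For a symmetric matrix $A$ put $q_A(x)=x^\top Ax-2\tr A$. If $A$ acts only on the $y$ variables, then
\begin{equation}\label{hermite}
\langle q_A,\,y\otimes y-2I\rangle_\cH=8A,\qquad \cN(mq_A)=-m|Ay|^2=-mq_{A^2}-2m\tr A^2 .
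\end{equation}
We measure the two kinds of neutral modes by moments of the flow itself. With $z=\Pi x$ and $y=x-z$ as before, define the $(n+1)\times(n+1)$ matrices
\[
A(\Pi,\tau)=\frac1{8m}\big\langle v_\Pi\,\big(y\otimes y-2(I-\Pi)\big)\big\rangle_\tau,\qquad
B(\Pi,\tau)=\langle v_\Pi\,y\otimes z\rangle_\tau ,
\]
and set $A_j=A(\Pi_j,j)$. The matrix $A(\Pi,\tau)$ is Lipschitz in $\Pi$, uniformly in $\tau$. Rotating $\Pi$ in a plane spanned by a $y$-direction and a $z$-direction changes $v_\Pi$ to first order by a multiple of the corresponding entry of $y\otimes z$. So the minimality of $\Pi_j$ gives the first of the relations
\begin{equation}\label{AB}
B(\Pi_j,j)=0,\qquad A_j\Pi_j=0,\qquad |A_j|\le C\delta_j ,
\end{equation}
and the other two are clear from the definition.

\begin{proposition}[spectral recursion]\label{prop_rec}
If $\delta_j$ is small enough, then
\begin{align}
\|v_{\Pi_j}-mq_{A_j}\|_\tau&\le C\delta_j^2\qquad(j\le\tau\le j+1),\label{rec_v}\\
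|\Pi_{j+1}-\Pi_j|&\le C\delta_j^3,\label{rec_Pi}\\
|A_{j+1}-A_j+A_j^2|&\le C\delta_j^3.\label{rec_A}
\end{align}
\end{proposition}

\begin{proof}
Write $\delta=\delta_j$ and $\Pi=\Pi_j$, and use the coordinates $(y,z)$ given by $\Pi$. We write $f=\cO(h)$ if $|f|\le C(1+|y|)^Ch$ pointwise. This implies $\|f\|_\cH\le Ch$.

\smallskip
\noindent\textbf{Step 1: the graph.} Set
\[
T=2n\log(1/\delta),\qquad \rho=\delta^{-1/(4N)},\qquad \kappa(\tau)=e^{\eps|\tau-j|}\delta .
\]
Then $e^{\eps T}=\delta^{-1/2}$, and $T\le|j|/2$ by \eqref{slow}. Proposition \ref{prop_poly} gives $|v_\Pi|\le C\delta^{1/4}$ on $\bar M_\tau\cap B_{4\rho}$ for $|\tau-j|\le T+1$. By Lemma \ref{lem_graph}, for $|\tau-j|\le T$ the flow is a graph $r^2=2m+v$ over $\{|y|<\rho\}$, with
\[
|v|+|\nabla v|+|\nabla^2v|\le C(1+|y|)^N\kappa\le C\delta^{1/4}.
\]
Let $\hat v=\chi(|y|/\rho)v$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Then $\hat v,\nabla\hat v,\nabla^2\hat v=\cO(\kappa)$, and
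\begin{equation}\label{trunc}
\partial_\tau\hat v=\cL\hat v+\cN(\hat v)+\cO(\kappa^3).
\end{equation}
For $|y|\le\rho/2$ this is Lemma \ref{lem_evol}. For $|y|\ge\rho/2$ every term is $\cO(1)$, and we use that
\begin{equation}\label{tail}
1\le C\delta^4|x|^{16N}\qquad\text{whenever }|x|\ge\rho/2 .
\end{equation}

Next let $\tau\in[j,j+1]$ and $\hat r=\sqrt{2m+\hat v}$. The Gaussian area element of the graph is a constant multiple of
\[
r^me^{-r^2/4}\sqrt{1+|\nabla_yr|^2+r^{-2}|\nabla_\omega r|^2}\;e^{-|y|^2/4}dy\,d\omega ,
\]
and $r^me^{-r^2/4}$ is critical at $r^2=2m$. Using \eqref{tail} outside the region $\{|y|\le\rho/2,\ |z|<\rho\}$, we obtain for every polynomial $f$ of degree at most four with bounded coefficients
\begin{equation}\label{compare}
\langle f\rangle_\tau=\big\langle f(y,\hat r\omega),\,1+\cO(\delta^2)\big\rangle_\cH+O(\delta^4).
\end{equation}
In particular,
\begin{align}
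8mA(\Pi,\tau)&=\langle\hat v,\,y\otimes y-2I\rangle_\cH+O(\delta^3),\label{A_graph}\\
B(\Pi,\tau)&=\sqrt{2m}\,\langle\hat v,\,y\otimes\omega\rangle_\cH+\tfrac1{2\sqrt{2m}}\langle\hat v^2,\,y\otimes\omega\rangle_\cH+O(\delta^3).\label{B_graph}
\end{align}

\smallskip
\noindent\textbf{Step 2: the linear approximation.} By \eqref{trunc} we have $\|(\partial_\tau-\cL)\hat v\|_\cH\le C\kappa^2$. Apply Duhamel's formula to $P_-\hat v$ forward from time $j-T$, and to $P_+\hat v$ backward from time $j+T$. Since $e^{-T/n}=\delta^2$ and $2\eps<\frac1n$, we get for $\tau\in[j,j+1]$
\[
\|P_\pm\hat v(\tau)\|_\cH\le Ce^{-T/n}+C\int_{j-T}^{j+T}e^{-|\sigma-\tau|/n}\kappa(\sigma)^2\,d\sigma\le C\delta^2 .
\]
Also $\|P_0\hat v(\tau)-P_0\hat v(j)\|_\cH\le C\delta^2$. Put $q=mq_{A_j}$. By \eqref{hermite}, \eqref{A_graph}, \eqref{B_graph} and $B(\Pi,j)=0$, we have $\|P_0\hat v(j)-q\|_\cH\le C\delta^2$. Altogether,
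\begin{equation}\label{linear}
\|\hat v(\tau)-q\|_\cH\le C\delta^2\qquad(j\le\tau\le j+1).
\end{equation}
Now \eqref{compare} with $f=(v_\Pi-q)^2$ gives \eqref{rec_v}.

\smallskip
\noindent\textbf{Step 3: the quadratic term.} Let $\psi$ be an entry of $y\otimes y-2I$ or of $y\otimes\omega$, and let $\tau\in[j,j+1]$. We have
\[
\cN(\hat v)-\cN(q)=-\frac{\nabla_y(\hat v-q)\cdot\nabla_y(\hat v+q)}{4m}-\frac{\Delta_\omega\big((\hat v-q)(\hat v+q)\big)}{8m^2}.
\]
Pair this with $\psi$ and integrate by parts, so that no derivative falls on $\hat v-q$. The result has the form $\langle\hat v-q,\cO(\delta)\rangle_\cH$, which is $O(\delta^3)$ by \eqref{linear}. Since $\cL\psi=0$ and $\psi$ is orthogonal to the constants, \eqref{trunc} and \eqref{hermite} yield
\[
\frac d{d\tau}\langle\hat v,\psi\rangle_\cH=-m\langle q_{A_j^2},\psi\rangle_\cH+O(\delta^3).
\]
Functions of $y$ are orthogonal to $y\otimes\omega$. This applies to $q_{A_j^2}$, and also to $q^2$, so by \eqref{linear} the second term on the right of \eqref{B_graph} is $O(\delta^3)$. Integrating from $j$ to $j+1$, we conclude that
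\begin{equation}\label{fixed}
A(\Pi,j+1)=A_j-A_j^2+O(\delta^3),\qquad B(\Pi,j+1)=O(\delta^3).
\end{equation}

\smallskip
\noindent\textbf{Step 4: the change of axis.} Let $W=\Pi_{j+1}-\Pi$. Because $\Pi$ and $\Pi_{j+1}$ are orthogonal projections,
\[
x^\top Wx=2y^\top Wz+|Wy|^2-|Wz|^2 .
\]
By minimality, $\|v_\Pi+x^\top Wx\|_{j+1}\le\|v_\Pi\|_{j+1}$. Expanding the square, and using Lemma \ref{lem_nondeg} and \eqref{L2growth}, we get
\[
c|W|^2\le\|x^\top Wx\|_{j+1}^2\le-2\langle v_\Pi\,x^\top Wx\rangle_{j+1}\le C|B(\Pi,j+1)||W|+C\delta|W|^2 .
\]
The last term can be absorbed, so \eqref{fixed} implies \eqref{rec_Pi}. Finally, \eqref{rec_A} follows from \eqref{fixed}, \eqref{rec_Pi} and the Lipschitz dependence of $A(\Pi,\tau)$ on $\Pi$.
\end{proof}

\subsection{Quantized asymptotics of the spectral recursion}
When $\delta_j$ is small, \eqref{AB}, \eqref{rec_v} and \eqref{rec_A} give
\begin{equation}\label{conseq}
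d_j\le C|A_j|+C\delta_j^2,\qquad |A_{j+1}-A_j|\le C\delta_j^2,\qquad \tr(A_j-A_{j+1})=|A_j|^2+O(\delta_j^3).
\end{equation}

\begin{lemma}[decay]\label{lem_decay}
For $j\le-1$ we have $\delta_j\le C|j|^{-1}$ and $|\Pi_j-\Pi_*|\le C|j|^{-2}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: $\delta_j\to0$.} Since the $d_j$ are bounded, \eqref{delta} has the following consequence: if $j_a\to-\infty$ and $d_{j_a+l}\to d$ for every integer $l$, then $\delta_{j_a}\to d$. By Definition \ref{def_cyl} and \eqref{L2growth}, there is a sequence $j_a\to-\infty$ with $\|v_{\Pi_*}\|_{j_a+l}\to0$ for every $l$. Along it $\delta_{j_a}\to0$, and $\Pi_{j_a}\to\Pi_*$ by Lemma \ref{lem_nondeg}.

Suppose that $\limsup_{j\to-\infty}\delta_j>0$. Consecutive $\delta_j$ differ by a factor less than $2$. So for every small $\theta>0$ there is another sequence $j_a\to-\infty$ with $\theta\le\delta_{j_a}\le2\theta$. Pass to a subsequence as in (T). Then $d_{j_a+l}$ has a limit independent of $l$, so $\delta_{j_a}-d_{j_a}\to0$. By \eqref{conseq}, for large $a$ we have $|A_{j_a}|\ge c\theta$ and hence
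\[
\tr(A_{j_a}-A_{j_a+1})\ge c\theta^2 .
\]
On the other hand, $\bar\mu_{j_a}$ and $\bar\mu_{j_a+1}$ have the same limit, so $A(\Pi_{j_a},j_a+1)-A_{j_a}\to0$. With \eqref{rec_Pi} this gives $\limsup_a|A_{j_a}-A_{j_a+1}|\le C\theta^3$, a contradiction for small $\theta$. Thus $\delta_j\to0$.

\smallskip
\noindent\textbf{Step 2: $A_j$ controls $\delta_j$.} Given a small $\theta>0$, choose $j_1$ such that $\delta_j\le\theta$ for $j\le j_1$. For $i,j\le j_1$, summing the second estimate in \eqref{conseq} with the help of \eqref{slow} gives $|A_i-A_j|\le C\theta e^{\eps|i-j|}\delta_j$. The first estimate then gives
\[
e^{-\eps|i-j|}d_i\le C|A_j|+C\theta\delta_j ,
\]
with $C$ independent of $\theta$. For $j\le j_1<i$, the left side is at most $Ce^{\eps(j-j_1)}$. Take the supremum over $i$, and fix $\theta$ so small that $C\theta\le\frac12$. We obtain
\begin{equation}\label{control}
\delta_j\le C|A_j|+Ce^{\eps j}\qquad(j\le j_1).
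\end{equation}

\smallskip
\noindent\textbf{Step 3: the rate.} By \eqref{conseq} and \eqref{control}, for $j\ll0$ we have
\[
\tr A_j-\tr A_{j+1}\ge c\delta_j^2-Ce^{2\eps j}.
\]
Since $A_j\to0$, summation gives
\[
S_j:=\sum_{i<j}\delta_i^2\le C|A_j|+Ce^{2\eps j}\le C\delta_j .
\]
Then also $S_{j+1}=S_j+\delta_j^2\le C\delta_j$, and so
\[
\frac1{S_j}-\frac1{S_{j+1}}=\frac{\delta_j^2}{S_jS_{j+1}}\ge c .
\]
Thus $S_j\le C/|j|$. By \eqref{conseq} we have $|A_j|\le CS_j$, and \eqref{control} yields $\delta_j\le C/|j|$. Summing \eqref{rec_Pi}, we see that $\Pi_j$ converges at the rate $|j|^{-2}$. The limit is $\Pi_*$ by Step 1.
\end{proof}

\begin{lemma}[quantization]\label{lem_quant}
As $j\to-\infty$, the matrices $Y_j=jA_j$ converge to an orthogonal projection $Y$ with $Y\Pi_*=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_decay} and \eqref{AB}, the symmetric matrices $Y_j$ are bounded, and \eqref{rec_A} becomes
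\begin{equation}\label{Yrec}
Y_{j+1}=\phi_j(Y_j)+O(j^{-2}),\qquad \phi_j(\xi)=\xi+\frac{\xi-\xi^2}j .
\end{equation}
Fix a bounded interval that contains $0$, $1$ and the spectra of all $Y_j$. For $j\ll0$ the function $\phi_j$ is increasing on this interval, and it fixes $0$ and $1$. Fix $l$, and let $\xi_j$ be the $l$-th smallest eigenvalue of $Y_j$. Weyl's inequality gives $\xi_{j+1}=\phi_j(\xi_j)+O(j^{-2})$.

The function $G(\xi)=|\xi|-|\xi-1|-\xi$ is linear on each of $(-\infty,0]$, $[0,1]$ and $[1,\infty)$, and its slope is the sign of $\xi-\xi^2$. The numbers $\xi_j$ and $\phi_j(\xi_j)$ lie in the same one of these intervals. Therefore
\[
\frac{|\xi_j-\xi_j^2|}{|j|}=G(\xi_j)-G(\phi_j(\xi_j))=G(\xi_j)-G(\xi_{j+1})+O(j^{-2}).
\]
The right side has bounded partial sums. Adding over $l$, we obtain
\[
\sum_{j<0}\frac{|Y_j-Y_j^2|}{|j|}<\infty .
\]
By \eqref{Yrec} the increments of $Y_j$ are summable, so $Y_j$ converges to some symmetric matrix $Y$. As $\sum|j|^{-1}$ diverges, $Y^2=Y$. Finally, $Y\Pi_*=\lim Y_j\Pi_j=0$.
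\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Apply Proposition \ref{prop_poly} and \eqref{rec_v} with $j=\lfloor\tau\rfloor$. By Lemma \ref{lem_decay}, replacing $\Pi_j$ with $\Pi_*$ changes $v_{\Pi_j}$ by at most $C|x|^2\tau^{-2}$. Using also Lemma \ref{lem_quant}, we get
\[
|v_{\Pi_*}|\le C(1+|x|)^N|\tau|^{-1}\ \text{ on }\bar M_\tau,\qquad
\lim_{\tau\to-\infty}\|\tau v_{\Pi_*}-mq_Y\|_\tau=0 .
\]
By the first estimate, Lemma \ref{lem_graph} applies for $\tau\ll0$ with $\rho=|\tau|^\gamma$, where $\gamma=\frac1{2N}$. It shows that the flow is a graph $r^2=2m+v$ over $\Gamma$ with $|\nabla^pv|\le C_p(1+|y|)^N|\tau|^{-1}$. Since $u=\sqrt{2m+v}-\sqrt{2m}$, this gives \eqref{main_bound}.

By the second estimate, $\tau v\to mq_Y$ in $L^2_{\mathrm{loc}}$. All derivatives of $\tau v$ are locally bounded, so the convergence holds in $C^p(B_R)$ for all $p$ and $R$. Consequently
\[
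|\tau|u\to-\frac m{2\sqrt{2m}}\,q_Y=y^\top Qy-2\tr Q,\qquad Q=-\frac{\sqrt{2(n-k)}}4\,Y|_{\R^k},
\]
in $C^p(B_R)$. As $Y|_{\R^k}$ is an orthogonal projection, this proves the theorem.
\end{proof}

\end{document}
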